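# Orthonormal Schauder bases of holomorphic functions on strictly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\subset\mathbb C^n$, $n\ge2$, be a smoothly bounded strictly pseudoconvex domain. We construct an orthonormal system of holomorphic functions which is a Schauder basis of the algebra $A(D)$ and an unconditional basis of every Hardy space $H^p(D)$, $1\le p<\infty$. This extends to several variables the theorems of Bochkarev and Wojtaszczyk on the disc. The proof combines estimates for the Szegő projection in a wavelet basis with a unitary shift along the scales. Finally, we turn to the ball, where we obtain orthonormal polynomial Schauder bases whose degrees exceed the minimum by a factor $1+\varepsilon$ only, and we show that some such factor is necessary.

## Introduction

Banach asked in [2] whether the disc algebra has a Schauder basis. Bochkarev [3] answered the question in 1974 by means of an orthonormal system derived from the Franklin functions. After work of Maurey and Carleson, Wojtaszczyk [25] showed that these functions also provide an unconditional basis of $H^1$. Thus, in one variable, a single orthogonal expansion converges uniformly on the disc algebra and unconditionally in the Hardy spaces.

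This construction depends on two features of the circle. One is the dyadic mesh. The other is the reflection $\zeta\mapsto\bar\zeta$, which identifies $H^2$ with the even functions in $L^2$. Tensor products take care of the polydisc algebra. On the sphere of $\mathbb C^n$, $n\ge2$, there is no such identification, and the ball algebra is not even isomorphic to the disc algebra [18].

Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain with $C^\infty$ boundary, and let $\sigma$ be the normalized surface measure on $\partial D$. Write $A(D)$ for the space of functions holomorphic in $D$ and continuous on $\overline D$, with the supremum norm. We consider the problem of finding a counterpart of Bochkarev's basis for $A(D)$ and $H^p(D)$ (see [20, 27] for the background on bases in these spaces). To the best of our knowledge, no orthonormal Schauder basis of $A(D)$ was known for any such domain, including the ball.

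The closest earlier results are of three kinds. First, the Hardy spaces of the ball are isomorphic to those of the disc [26, 29], so they have unconditional bases. This gives neither orthogonality nor uniform convergence. Secondly, Lusky [17] proved that a Banach space has a basis if it has a commuting approximating sequence whose differences factor uniformly through spaces $\ell_p^m$. His criterion can be applied to the de la Vallée Poussin means on the ball, so we do not claim the bare existence of a non-orthogonal basis in that case. Bases of homogeneous polynomials were studied by Bourgain [5]. Thirdly, uniformly bounded orthonormal bases on the ball were found in [4] for $n=2$ and recently in [12, 24] for all $n$. These results bound the basis functions, whereas we have to control the partial sums.

Our approach begins with wavelets attached to irregular nets of $\partial D$. Above each point of these nets we place an infinite chain of holomorphic functions of decreasing scales. The chains are sparse enough to be orthonormalized without losing their localization, but they do not span $H^2$. The missing subspace is then absorbed by shifting part of each chain by one step. This shift is a unitary form of the Eilenberg swindle, or of Pełczyński's decomposition method, which also underlies [17].

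**Theorem 1.** *There exists a sequence $(f_k)_{k\ge0}$ in $A(D)$, orthonormal in $L^2(\sigma)$, with the following properties.*

*(i) It is a Schauder basis of $A(D)$: for every $f\in A(D)$, the series $\sum_k\langle f,f_k\rangle f_k$ converges to $f$ uniformly on $\overline D$.*

*(ii) It is an unconditional basis of $H^p(D)$ for every $1\le p<\infty$.*

On the ball one may also ask for polynomials of small degree. Theorem 3.1 gives orthonormal polynomial Schauder bases with $\deg p_k\le(1+\varepsilon)(n!\,k)^{1/n}$ and shows that $\varepsilon$ cannot be removed.

Section 1 introduces an algebra of matrices and proves the estimates that we need on the Szegő projection. In Section 2 we build the basis and prove Theorem 1. The last section treats polynomial bases on the ball, where the sparse system is replaced by an almost complete one obtained from Poisson–Voronoi tessellations.

## 1. Preliminary results

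### 1.1. Notations

Let $X=\partial D$ and $Q=2n$. We equip the connected manifold $X$ with its Carnot–Carathéodory distance $\rho$, scaled so that $X$ has diameter $1/2$. Open balls are denoted by $B(x,r)$. Holomorphic functions are identified with their boundary values. The Szegő projection $S$ is the orthogonal projection of $L^2(\sigma)$ onto $H^2$; in particular $S1=1$. The letters $C,c$ denote positive constants. We set
$$\|g\|_{\rm BMO}^2=\sup_B\inf_{t\in\mathbb C}\frac1{\sigma(B)}\int_B|g-t|^2\,d\sigma .$$

We use four classical facts.

**(A)** One has $\sigma(B(x,r))\asymp r^Q$ for $0<r\le1$ (see [19]).

**(B)** Away from the support of $f$, the function $Sf$ is given by a Hermitian kernel $K$ satisfying
$$|K(x,y)|\le \frac C{\rho(x,y)^{Q}},\qquad |K(x,y)-K(x',y)|\le \frac{C\rho(x,x')}{\rho(x,y)^{Q+1}}\quad\text{if }\rho(x,y)\ge2\rho(x,x'),\tag{1.1}$$
and, for some $r_0>0$,
$$|K(x,y)|\ge c\,\rho(x,y)^{-Q}\quad\text{if }0<\rho(x,y)\le r_0.\tag{1.2}$$
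Indeed, by [10, 6], $K$ is smooth off the diagonal, and near the diagonal $K=F\phi^{-n}+G\log\phi$ with $F,G,\phi$ smooth. Here $F$ does not vanish on the diagonal, $|\phi|\asymp\rho^2$, and the horizontal derivatives of $\phi$ are $O(\rho)$.

**(C)** One has $A(D)=C(X)\cap H^2$, and $A(D)$ is dense in $H^p$ for $1\le p<\infty$ (see [23]).

**(D)** If $f,g\in A(D)$ and $\int g\,d\sigma=0$, then $|\langle f,g\rangle|\le C\|f\|_1\|g\|_{\rm BMO}$. This is part of the duality between $H^1$ and BMOA (see [8] for the ball and [14] in general).

Fix $\delta=10^{-3}$. An *array* is a countable set $\Gamma$ in which each element $\gamma$ has a level $|\gamma|\in\{0,1,2,\dots\}$, a radius $r_\gamma=\delta^{|\gamma|}$ and a centre $x_\gamma\in X$. We require that distinct elements of level $k$ have centres at distance at least $\delta^{k+1}$. By (A),
$$\#\{\gamma:|\gamma|=k,\ x_\gamma\in B(x,t)\}\le C(t/\delta^k)^Q\qquad(t\ge\delta^k),\tag{1.3}$$
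with $C$ independent of the array. For $x\in X$ and $r>0$, define the tent $\mathcal T(x,r)=\{\gamma: r_\gamma\le r,\ x_\gamma\in B(x,r)\}$. For a sequence $d=(d_\gamma)$, put
$$[d]_k=\max_{|\gamma|=k}r_\gamma^{-Q/2}|d_\gamma|,\qquad \|d\|_*^2=\sup_{x,r}\ r^{-Q}\sum_{\gamma\in\mathcal T(x,r)}|d_\gamma|^2 ,$$
with $[d]_k=0$ if the level is empty. Note that $[d]_k\le\|d\|_*$ and $\|d\|_{\ell^2}\le\|d\|_*$.

### 1.2. Wavelets on the boundary

Let $\mathcal X^0\subset\mathcal X^1\subset\cdots$, where $\mathcal X^k$ is a maximal $\delta^k$-separated subset of $X$. Let $I$ be the array whose elements of level $k$ are the points of $\mathcal X^{k+1}\setminus\mathcal X^k$, each being its own centre. Since the nets are nested,
$$\rho(x_a,x_b)\ge\delta\min(r_a,r_b)\qquad(a,b\in I,\ a\ne b).\tag{1.4}$$

By a theorem of Auscher and Hytönen [1, Theorems 6.1 and 7.1], there are $\eta\in(0,1/2]$ and functions $(\psi_a)_{a\in I}$ which, together with the constant $1$, form an orthonormal basis of $L^2(\sigma)$ and satisfy
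$$|\psi_a(x)|\le Cr_a^{-Q/2}e^{-c\rho(x,x_a)/r_a},\qquad |\psi_a(x)-\psi_a(y)|\le Cr_a^{-Q/2}\Big(\frac{\rho(x,y)}{r_a}\Big)^{\eta}e^{-c\rho(x,x_a)/r_a},\tag{1.5}$$
the latter for $\rho(x,y)\le r_a$. Moreover, the orthogonal projection $E_\ell$ onto the span of $1$ and of the $\psi_a$ with $|a|<\ell$ has a kernel bounded by $C\delta^{-\ell Q}e^{-c\rho(x,y)/\delta^\ell}$. Since $E_\ell1=1$, it follows that
$$\|E_\ell g-g\|_\infty\longrightarrow0\qquad(g\in C(X)).\tag{1.6}$$

We write $\hat g=(\langle g,\psi_a\rangle)_{a\in I}$, and we identify a function of mean zero in $L^2$ with its coefficients in $\ell^2(I)$. The next lemma is standard.

**Lemma 1.1.**

*(i) $\big\|\sum_{|a|=k}d_a\psi_a\big\|_\infty\le C[d]_k$.*

*(ii) If $g\in C(X)$, then $[\hat g]_k\to0$.*

*(iii) $\|\hat g\|_*\le C\|g\|_\infty$ for $g\in L^\infty$, and $\|g\|_{\rm BMO}\le C\|\hat g\|_*$ for $g\in L^2$.*

*Proof.* Point (i) follows from (1.3) and (1.5). Point (ii) follows from $\hat g_a=\langle g-g(x_a),\psi_a\rangle$, (1.5) and uniform continuity.

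For (iii), fix $B=B(x,r)$; we may assume $r\le 1$. Let $\|g\|_\infty\le1$. By Bessel's inequality, the squared coefficients of $g1_{B(x,2r)}$ sum to at most $Cr^Q$. For $a\in\mathcal T(x,r)$, the coefficient of the remaining part of $g$ is at most $Cr_a^{Q/2}(r_a/r)$. By (1.3), these squares also sum to at most $Cr^Q$.

Now let $\|\hat g\|_*\le1$, and split the wavelet series of $g$ into three parts. The terms with $r_a>r$ have total oscillation on $B$ at most $C\sum_{\delta^k>r}(r/\delta^k)^\eta\le C$. The terms with $r_a\le r$ and $x_a\in B(x,2r)$ have a sum of squared $L^2$ norm at most $(2r)^Q$. The other terms have a sum bounded on $B$ by $C\sum_{\delta^k\le r}e^{-cr/\delta^k}\le C$. ∎

### 1.3. Tame matrices

Set $s=\eta/4$. Let $A=(A_{\gamma\gamma'})$ be a matrix whose rows and columns are indexed by two arrays, and let $|A|$ be the matrix of the moduli of its entries. Define
$$\nu_1(A)=\sup_\gamma\sum_{\gamma'}|A_{\gamma\gamma'}|\Big(\frac{r_{\gamma'}}{r_\gamma}\Big)^{Q/2}\delta^{-s\,\left||\gamma|-|\gamma'|\right|},\qquad \nu_2(A)=\sup\big\{\|\,|A|d\,\|_*: d\ge0,\ \|d\|_*\le1\big\}.$$
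Let $\nu(A)$ be the largest of $\nu_1(A),\nu_1(A^*),\nu_2(A),\nu_2(A^*)$. We call $A$ *tame* if $\nu(A)<\infty$.

The norm $\nu$ is countably subadditive. It is submultiplicative because $|AB|\le|A||B|$ entrywise. Schur's test with the weights $r_\gamma^{Q/2}$ shows that it dominates the operator norm on $\ell^2$. The definition of $\nu_1$ also gives
$$[Ad]_k\le\nu(A)\,\sup_j\delta^{s|j-k|}[d]_j.\tag{1.7}$$

For two pairs $(x,r)$ and $(x',r')$, put
$$\omega=\frac{\sqrt{rr'}}{r+r'+\rho(x,x')}.$$
When the pairs are the centres and radii of $\gamma$ and $\gamma'$, we write $\omega(\gamma,\gamma')$. Observe that $\omega\le1$ and
$$\omega\le\Big(\frac r{r'+\rho(x,x')}\Big)^{1/2}.\tag{1.8}$$
The following is a version of the almost diagonal estimate of Frazier and Jawerth [11].

**Proposition 1.2.** *If $|A_{\gamma\gamma'}|\le\omega(\gamma,\gamma')^{Q+\eta}$ for all $\gamma,\gamma'$, then $\nu(A)\le C$, where $C$ does not depend on the arrays.*

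*Proof.* Let $\epsilon>0$ and $t\ge\delta^k$. Summing (1.3) over dyadic annuli gives
$$\sum_{|\gamma'|=k}(t+\rho(x,x_{\gamma'}))^{-Q-\epsilon}\le C_\epsilon\,\delta^{-kQ}t^{-\epsilon}.$$
With $t=\max(r_\gamma,\delta^k)$, we deduce
$$\sum_{|\gamma'|=k}\omega(\gamma,\gamma')^{Q+\epsilon}\,r_{\gamma'}^{Q/2}\le C_\epsilon\, r_\gamma^{Q/2}\,\delta^{\frac\epsilon2\left||\gamma|-k\right|}.\tag{1.9}$$
The choice $\epsilon=\eta=4s$ bounds $\nu_1(A)$. The hypothesis is symmetric, so $\nu_1(A^*)$ is bounded too, and $|A|$ is bounded on $\ell^2$.

Let $d\ge0$ with $\|d\|_*\le1$, and fix $(x,r)$. Write $d=d'+d''$, where $d'$ is the restriction of $d$ to $\mathcal T(x,2r)$. Then $\|\,|A|d'\|_{\ell^2}^2\le Cr^Q$. If $\gamma\in\mathcal T(x,r)$ and $\gamma'\notin\mathcal T(x,2r)$, then (1.8) gives $\omega(\gamma,\gamma')\le(r_\gamma/r)^{1/2}$. Hence, by (1.9) with $\epsilon=2s$,
$$(|A|d'')_\gamma\le(r_\gamma/r)^s\sum_{\gamma'}\omega(\gamma,\gamma')^{Q+2s}r_{\gamma'}^{Q/2}\le C(r_\gamma/r)^sr_\gamma^{Q/2}.$$
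By (1.3), the squares of these numbers over $\mathcal T(x,r)$ sum to at most $Cr^Q$. This bounds $\nu_2(A)$ and, by symmetry, $\nu_2(A^*)$. ∎

### 1.4. The Szegő projection of a bump

A *bump at $(x,r)$* is a function $u$ of mean zero which vanishes outside $B(x,r)$ and satisfies
$$|u|\le r^{-Q/2},\qquad|u(y)-u(z)|\le r^{-Q/2}(\rho(y,z)/r)^\eta\quad(y,z\in X).$$
We say that the wavelet $\psi_a$ is located at $(x_a,r_a)$.

**Proposition 1.3.**

*(i) If $u$ and $v$ are bumps or wavelets, located at $(x,r)$ and $(x',r')$, then $|\langle Su,v\rangle|\le C\omega^{Q+2\eta}$.*

*(ii) For every $x\in X$ and $0<r\le1$, there is a bump $u$ at $(x,r)$ with $\|Su\|_2\ge c$.*

*Proof.* (i) Suppose first that $u,v$ are bumps. By symmetry we may assume $r'\le r$. We have $\|Sv\|_2\le C$. Since $v$ has mean zero, (1.1) gives
$$|Sv(y)|\le C\,r'^{\,Q/2+1}\rho(y,x')^{-Q-1}\qquad(y\notin B(x',2r')).\tag{1.10}$$
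If $\rho(x,x')>4r$, it follows that
$$|\langle u,Sv\rangle|\le Cr^{Q/2}r'^{\,Q/2+1}\rho(x,x')^{-Q-1}\le C\omega^{Q+1}.$$
If $\rho(x,x')\le4r$, we use that $Sv$ has mean zero. The Cauchy–Schwarz inequality on $B(x',2r')$ and (1.10) outside this ball yield
$$|\langle u,Sv\rangle|=|\langle u-u(x'),Sv\rangle|\le r^{-Q/2-\eta}\int\rho(y,x')^\eta|Sv(y)|\,d\sigma(y)\le C(r'/r)^{Q/2+\eta}\le C\omega^{Q+2\eta}.$$

To pass to wavelets, we decompose them into bumps. Let $0\le\chi_i\le1$ be a $(2^ir_a)^{-1}$-Lipschitz function equal to $1$ on $B(x_a,2^ir_a)$ and to $0$ outside $B(x_a,2^{i+1}r_a)$. Put $w_i=\chi_i(\psi_a-t_i)$, where the constant $t_i$ makes the mean vanish, and $w_{-1}=0$. Since $\psi_a$ has mean zero, (1.5) gives $|t_i|\le Cr_a^{-Q/2}e^{-c2^i}$. By (1.5) again, $w_i-w_{i-1}$ is $Ce^{-c2^i}$ times a bump at $(x_a,2^{i+1}r_a)$. Finally $w_i=\psi_a$ for large $i$. Multiplying one radius by $2^{i+1}$ multiplies $\omega$ by at most $2^{(i+1)/2}$, so the estimates for bumps can be summed.

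(ii) Let $\kappa>0$ be a small constant. As $X$ is connected, there is a point $x'$ with $\rho(x,x')=r/4$. Let $w_1$ and $w_2$ be the multiples of
$$(\kappa^2r-\rho(x,\cdot))_+\qquad\text{and}\qquad(r/16-\rho(x',\cdot))_+$$
which have integral $1$. If $\kappa r\le\rho(x,y)\le2\kappa r$, then (1.1) and (1.2) give
$$|Sw_1(y)|\ge(c-C\kappa)(\kappa r)^{-Q},\qquad|Sw_2(y)|\le Cr^{-Q},$$
with constants independent of $\kappa$. Fix $\kappa$ so small that $|S(w_1-w_2)|\ge r^{-Q}$ on this annulus. By connectedness, the annulus contains a ball of radius $\kappa r/2$. Thus $\|S(w_1-w_2)\|_2\ge cr^{-Q/2}$. A fixed small multiple of $r^{Q/2}(w_1-w_2)$ is the required bump. ∎

## 2. Proof of the main theorem

Let $H_0$ be the space of functions of mean zero in $H^2$, regarded as a subspace of $\ell^2(I)$. The orthogonal projection $P$ onto $H_0$ has the entries $\langle S\psi_b,\psi_a\rangle$, so it is tame by Propositions 1.2 and 1.3. We shall find a tame isometry whose range is exactly $H_0$. Its columns will be the basis.

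### 2.1. Construction of the basis

Given an integer $L\ge1$, let $R=I\times\{1,2,\dots\}$, with
$$x_{(a,m)}=x_a,\qquad|(a,m)|=|a|+mL.$$
Distinct elements of the same level have distinct first coordinates, so (1.4) shows that $R$ is an array. We write $d\in\ell^2(R)$ as $(d_m)_{m\ge1}$ with $d_m\in\ell^2(I)$.

**Lemma 2.1.** *If $L$ is large enough, there is a tame isometry $J:\ell^2(R)\to\ell^2(I)$ whose range is contained in $H_0$.*

*Proof.* For $\gamma\in R$, take a bump $u_\gamma$ at $(x_\gamma,r_\gamma)$ as in Proposition 1.3(ii), and set $g_\gamma=Su_\gamma/\|Su_\gamma\|_2\in H_0$. The matrix $G_{a\gamma}=\langle g_\gamma,\psi_a\rangle$ is tame by Propositions 1.2 and 1.3. The Gram matrix $G^*G$ has diagonal entries $1$, and its other entries are bounded by $C\omega(\gamma,\gamma')^{Q+2\eta}$, with $C$ independent of $L$.

We claim that $\omega(\gamma,\gamma')\le\delta^{(L-1)/2}$ for distinct $\gamma=(a,m)$ and $\gamma'=(b,m')$. If $a=b$, the smaller radius is at most $\delta^L$ times the larger, and the claim follows from (1.8). If $a\neq b$, we may assume $r_a\le r_b$. Then (1.4) gives $\rho(x_a,x_b)\ge\delta r_a\ge\delta^{1-L}r_\gamma$, and (1.8) applies again.

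Proposition 1.2 now yields $\nu(G^*G-1)\le C\delta^{(L-1)\eta/2}$, which is at most $1/2$ for large $L$. The binomial series shows that $(G^*G)^{-1/2}$ is tame. We take $J=G(G^*G)^{-1/2}$. ∎

Fix such an $L$. Then
$$Y=P-JJ^*$$
is a tame orthogonal projection, and $H_0=\operatorname{Ran}Y\oplus\operatorname{Ran}J$. The next lemma absorbs the first summand.

**Lemma 2.2.** *Let $Y$ be an orthogonal projection in a Hilbert space $\mathcal H$. The map*
$$(d_m)_{m\ge1}\longmapsto\Big(Yd_1,\ \big((1-Y)d_m+Yd_{m+1}\big)_{m\ge1}\Big)$$
*is unitary from $\ell^2(\mathcal H)$ onto $\operatorname{Ran}Y\oplus\ell^2(\mathcal H)$.*

*Proof.* The squared norm of the image is
$$\|Yd_1\|^2+\sum_{m\ge1}\big(\|(1-Y)d_m\|^2+\|Yd_{m+1}\|^2\big)=\sum_{m\ge1}\|d_m\|^2 .$$
The element $(e_0,(e_m)_{m\ge1})$ is the image of the sequence $d_m=Ye_{m-1}+(1-Y)e_m$. ∎

Consequently the formula
$$Ud=Yd_1+J\Big(\big((1-Y)d_m+Yd_{m+1}\big)_{m\ge1}\Big)\tag{2.1}$$
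defines an isometry of $\ell^2(R)$ **onto** $H_0$. For large $m$, it couples elements whose distance is much larger than their radii. Proposition 1.2 therefore does not apply to it, and a separate argument is needed.

**Proposition 2.3.** *The matrix $U$ is tame.*

*Proof.* Consider the maps $d\mapsto d_1$ and $(d_m)\mapsto(d_{m+1})$, and their adjoints. Each of them moves coefficients injectively by $L$ levels without changing their centres, possibly discarding some. Hence they satisfy $\nu_1\le\delta^{-L(Q/2+s)}$ and $\nu_2\le\delta^{-LQ/2}$. By (2.1), it remains to show that the self-adjoint matrix
$$\widetilde Y:(d_m)_{m\ge1}\longmapsto(Yd_m)_{m\ge1}$$
is tame.

The difference between the levels of $(a,m)$ and $(b,m)$ is $|a|-|b|$. Therefore $\nu_1(\widetilde Y)=\nu_1(Y)$.

To estimate $\nu_2$, take $d\ge0$ on $R$ with $\|d\|_*\le1$, and put $e=|\widetilde Y|d$. The bound on $\nu_1$ gives
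$$e_\gamma\le\nu(Y)\,r_\gamma^{Q/2}.\tag{2.2}$$
Define sequences on $I$ by $\bar d_a=(\sum_md_{(a,m)}^2)^{1/2}$ and $\bar e_a=(\sum_me_{(a,m)}^2)^{1/2}$. If $a$ belongs to a tent of $I$, all the $(a,m)$ belong to the corresponding tent of $R$. Thus $\|\bar d\|_*\le1$. Minkowski's inequality gives $\bar e\le|Y|\bar d$, so that
$$\|\bar e\|_*\le\nu(Y).\tag{2.3}$$

Now we sum $e_{(a,m)}^2$ over a tent $\mathcal T(x,r)$ of $R$. By (2.3), the terms with $r_a\le r$ contribute at most $\nu(Y)^2r^Q$. By (1.4), the points $x_a\in B(x,r)$ with $r_a>r$ are $\delta r$-separated, so there are at most $C$ of them. By (2.2), each contributes at most
$$\nu(Y)^2\sum_{m:\ r_{(a,m)}\le r}r_{(a,m)}^Q\le Cr^Q .$$
Hence $\|e\|_*\le C$. ∎

For $\gamma\in R$, set
$$f_\gamma=\sum_{a\in I}U_{a\gamma}\psi_a .$$
These functions form an orthonormal basis of $H_0$. By (1.7) and Lemma 1.1(i), the series, summed level by level, converges uniformly. Thus $f_\gamma\in A(D)$ by (C).

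The sequence of Theorem 1 consists of the constant $1$ followed by the $f_\gamma$ in order of increasing level. Each level is finite and is ordered arbitrarily. For a finite set $F\subset R$, write
$$T_Fg=\sum_{\gamma\in F}\langle g,f_\gamma\rangle f_\gamma,\qquad\text{so that}\qquad\widehat{T_Fg}=U(1_F\,U^*\hat g).\tag{2.4}$$

### 2.2. Uniform convergence

**Proof of Theorem 1(i).** Let $f\in A(D)$. We may assume that $f$ has mean zero. Put $d=U^*\hat f$. Since $f\in H_0$, we have $\hat f=Ud$. Lemma 1.1(ii) and (1.7) show that $[d]_j\to0$, and therefore
$$\varepsilon_\ell:=\sup_j\delta^{s|j-\ell|}[d]_j\longrightarrow0\qquad(\ell\to\infty).$$

A partial sum of the expansion of $f$ has the form $T_Ff$, where
$$\{\gamma:|\gamma|<\ell\}\subset F\subset\{\gamma:|\gamma|\le\ell\}$$
for some $\ell$. Let $e$ be the sequence of wavelet coefficients of $T_Ff-E_\ell f$.

On a level $k\ge\ell$, the sequence $e$ coincides with $U(1_Fd)$, and $1_Fd$ is supported on levels $j\le\ell$. On a level $k<\ell$, it coincides with $-U(1_{R\setminus F}\,d)$, and $1_{R\setminus F}\,d$ is supported on levels $j\ge\ell$. In both cases $|j-k|=|j-\ell|+|\ell-k|$, so (1.7) gives
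$$[e]_k\le\nu(U)\,\delta^{s|k-\ell|}\varepsilon_\ell .$$
Summing over $k$ with Lemma 1.1(i), we obtain $\|T_Ff-E_\ell f\|_\infty\le C\varepsilon_\ell$.

By (1.6), the partial sums converge to $f$ uniformly on $X$, hence on $\overline D$. The coefficients of a uniformly convergent expansion are unique by orthonormality. ∎

### 2.3. Unconditional convergence

**Proof of Theorem 1(ii).** Let $F\subset R$ be any finite set. By (2.4), Proposition 2.3 and Lemma 1.1(iii),
$$\|T_Fg\|_{\rm BMO}\le C\nu(U)^2\|g\|_\infty\qquad(g\in L^\infty).\tag{2.5}$$
Moreover, $T_F$ is an orthogonal projection, and its range consists of functions of mean zero. Interpolation between $L^2$ and BMO on spaces of homogeneous type (see [9]) shows that the $T_F$ are uniformly bounded on $L^p$ for $2\le p<\infty$. Self-adjointness gives the same for $1<p<2$.

For $p=1$, let $f\in A(D)$ and $g\in L^\infty$. Since $T_Fg\in A(D)$, fact (D) and (2.5) imply
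$$|\langle T_Ff,g\rangle|=|\langle f,T_Fg\rangle|\le C\|f\|_1\|g\|_\infty .$$
Thus $\|T_Ff\|_1\le C\|f\|_1$, and this extends to $f\in H^1$ by (C).

For each $1\le p<\infty$, all the finite coordinate projections are therefore uniformly bounded on $H^p$. The span of the system is dense in $A(D)$ by part (i), hence in $H^p$ by (C). These two properties characterize unconditional bases. ∎

## 3. Polynomial bases on the ball

In this section $D=\mathbb B$ is the unit ball. The polynomials of degree at most $N$ form a space $\mathcal P_N$ of dimension $\binom{N+n}n\sim N^n/n!$. Hence $k$ independent polynomials have maximal degree at least $(1+o(1))(n!\,k)^{1/n}$. In one variable, the growth of the degrees of polynomial bases was studied by Privalov [21], Wojtaszczyk and Woźniakowski [28], and Lorentz and Sahakian [16]. The following theorem gives the sharp answer on the ball.

**Theorem 3.1.**

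*(i) For every $\varepsilon>0$, there is an orthonormal sequence of holomorphic polynomials $(p_k)_{k\ge0}$ which is a Schauder basis of $A(\mathbb B)$ and of $H^p(\mathbb B)$, $1\le p<\infty$, and which satisfies*
$$\deg p_k\le(1+\varepsilon)(n!\,k)^{1/n}\qquad(k\ge0).$$

*(ii) Every Schauder basis $(p_k)$ of $A(\mathbb B)$ consisting of polynomials satisfies*
$$\limsup_{k\to\infty}\frac{\deg p_k}{(n!\,k)^{1/n}}>1.$$

We do not assert that the basis in (i) is unconditional. Its construction uses Lemma 2.2 again. To keep the degrees small, each step of a chain may only raise the degree by a factor close to $1$. There is room for such chains when the subspace to be absorbed is very small, and most of the work goes into arranging this.

### 3.1. Local operators

Let $Z_k$ be the orthogonal projection onto the homogeneous polynomials of degree $k$. Its kernel is $D_k(z\cdot\bar w)^k$, where $D_k=\binom{k+n-1}{n-1}$ is its rank. The *spectrum* of $f$ is the set $\{k:Z_kf\ne0\}$. For $N\ge1$ we use the distance
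$$\rho_N(z,w)=\big(N|1-z\cdot\bar w|\big)^{1/2}.$$
A $\rho_N$-ball of radius $t\le\sqrt N$ has measure comparable to $N^{-n}t^Q$ (see [22] for these facts).

For $\varphi\in C_c^\infty(\mathbb R)$, put $\varphi_N=\sum_{k\ge0}\varphi(k/N)Z_k$ and $\mathcal F\varphi(\xi)=\int\varphi(t)e^{-it\xi}dt$. For holomorphic $f$,
$$\varphi_Nf(z)=\frac1{2\pi}\int\mathcal F\varphi(\xi)\,f(e^{i\xi/N}z)\,d\xi .\tag{3.1}$$
So, on $A(\mathbb B)$ and on $H^p$, the operator $\varphi_N$ has norm at most $\|\mathcal F\varphi\|_1$, and it tends strongly to the identity if $\varphi(0)=1$.

The operators and systems below depend on a large parameter $N$, and all constants are independent of $N$. An operator $A$ on $L^2(\sigma)$ is *local* if it has a kernel with
$$|A(z,w)|\le C_MN^n(1+\rho_N(z,w))^{-M}\quad\text{for every }M.$$
A finite system $(e_i)$ is *local* if there are points $z_i$, with at most $C$ indices $i$ in any $\rho_N$-ball of radius $1$, such that
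$$|e_i(z)|\le C_MN^{n/2}(1+\rho_N(z,z_i))^{-M}\quad\text{for every }M.$$
A local system satisfies
$$\|e_i\|_1\le CN^{-n/2},\qquad\Big\|\sum_i|e_i|\Big\|_\infty\le CN^{n/2}.\tag{3.2}$$

Sums, products and adjoints of local operators are local. Local operators map local systems to local systems, and the projection onto a local orthonormal system is local.

If $\varphi\in C_c^\infty(0,\infty)$, then $\varphi_N$ is local. Indeed, the differences of order $M$ of the sequence $\varphi(k/N)D_k$ are $O(N^{n-1-M})$, and $O(N)$ of them are nonzero. Summation by parts gives
$$|1-\zeta|^M\Big|\sum_k\varphi(k/N)D_k\zeta^k\Big|\le C_MN^{n-M}\qquad(|\zeta|\le1).$$

The first part of the next lemma is a simple case of the Wiener-type lemmas of [13].

**Lemma 3.2.**

*(i) If $A$ is local and $\|A\|\le1/2$, then $(1-A)^{-1}-1$ and $(1-A)^{-1/2}-1$ are local.*

*(ii) Let $\pi$ be the projection onto a local orthonormal system. Suppose that $T$ or $T-1$ is local and that $\|\pi-\pi T^*T\pi\|\le1/2$. Then $T(\operatorname{Ran}\pi)$ has a local orthonormal basis with $\operatorname{rank}\pi$ elements.*

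*Proof.* (i) The rows and columns of the kernel of $A$ have $L^2$ norm at most $CN^{n/2}$. Hence
$$|A^k(z,w)|\le CN^n2^{-k}.$$
Let $\Lambda\ge1$ bound their $L^1$ norms. In a chain of $k$ steps from $z$ to $w$, some step has length at least $\rho_N(z,w)/k$. We bound the corresponding factor pointwise and integrate the others. This gives
$$|A^k(z,w)|\le C_Mk^{M+1}\Lambda^kN^n(1+\rho_N(z,w))^{-M}.$$
Choose $\vartheta\in(0,1)$ with $\Lambda^\vartheta2^{\vartheta-1}<1$, and take the geometric mean of the two bounds with weights $1-\vartheta$ and $\vartheta$. The result is summable in $k$, and $\vartheta M$ is arbitrary. Both power series have bounded coefficients, so (i) follows.

(ii) Let $(e_i)$ be the given system and $B=\pi-\pi T^*T\pi$. The functions $T(1-B)^{-1/2}e_i$ form an orthonormal basis of $T(\operatorname{Ran}\pi)$, and this system is local by (i). ∎

### 3.2. Cutting along a Poisson–Voronoi tessellation

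We now approximate a local operator by a block diagonal one. The blocks are Poisson–Voronoi cells from which a neighbourhood of the boundary has been removed. Calka and Demichel [7, Proposition 1.1] estimate the measure of similar sets in Euclidean space.

**Lemma 3.3.** *Let $A$ be local with $0\le A\le1$, and let $\kappa>0$. For large $N$, there are finitely many Borel sets $\Omega_i$, with bounded $\rho_N$-diameters and mutual distances at least $1$, such that $\Omega=\bigcup_i\Omega_i$ and $A'=\sum_i1_{\Omega_i}A1_{\Omega_i}$ satisfy*
$$\|1_\Omega A1_\Omega-A'\|\le\kappa,\qquad\|A-A'\|_{\rm HS}^2\le\kappa N^n .$$
*For each fixed $t>0$, the spectral subspace of $A'$ for $[t,1]$ has a local orthonormal basis.*

*Proof.* Let $1\le\ell\le r\le\sqrt N$. Take a Poisson process $\{\xi_i\}$ on the sphere with intensity $r^{1/2-Q}N^n\sigma$, and set
$$\Omega_i=\{z:\ \rho_N(z,\xi_i)<r\ \text{ and }\ \rho_N(z,\xi_j)\ge\rho_N(z,\xi_i)+\ell\ \text{ for all }j\ne i\}.$$
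These sets have diameter at most $2r$. By the triangle inequality, their mutual distances are at least $\ell$.

For fixed $z$, the variable $w\cdot\bar z$ has density $\frac{n-1}\pi(1-|\zeta|^2)^{n-2}$ on the unit disc. Hence, for $u\le r$, the shell $\{w:u\le\rho_N(z,w)<u+\ell\}$ has measure at most $C\ell r^{Q-1}N^{-n}$. Conditioning on the nucleus nearest to $z$, we get
$$\mathbb P(z\notin\Omega)\le e^{-c\sqrt r}+C\ell r^{-1/2}.$$
By Fubini's theorem, the same bound holds for $\sigma(\Omega^c)$ in some realization.

Schur's test gives $\|1_\Omega A1_\Omega-A'\|\le C/\ell$. The kernel of $A-A'$ vanishes unless $z\notin\Omega$, $w\notin\Omega$ or $\rho_N(z,w)\ge\ell$. Therefore $\|A-A'\|_{\rm HS}^2\le C(\sigma(\Omega^c)+1/\ell)N^n$. We choose $\ell$ large and then $r$ large, both independently of $N$.

Finally, diagonalize each block separately. A normalized eigenfunction with eigenvalue at least $t$ is supported in one $\Omega_i$, and it is bounded by $CN^{n/2}/t$ by the Cauchy–Schwarz inequality. Each block has at most $t^{-2}\|1_{\Omega_i}A1_{\Omega_i}\|_{\rm HS}^2\le C$ such eigenfunctions. They therefore form a local system. ∎

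The eigenvalue count in the next proof follows an idea of Landau [15].

**Proposition 3.4.** *Let $A$ be local and of finite rank, with $0\le A\le1$, and let $\tau\in(0,1)$. For large $N$:*

*(i) $\operatorname{Ran}A$ contains a local orthonormal system with at least $10\operatorname{tr}A^2-9\operatorname{tr}A-\tau N^n$ elements;*

*(ii) $\ker(1-A)$ is contained in the span of a local orthonormal system with at most $10^3\operatorname{tr}A+\tau N^n$ elements.*

*Proof.* In Lemma 3.3 we have $0\le A'\le1$, $\operatorname{tr}A'\le\operatorname{tr}A$ and $\operatorname{tr}A'^2=\operatorname{tr}A^2-\|A-A'\|_{\rm HS}^2$.

(i) Take $\kappa=\tau/10$, and let $\pi$ be the spectral projection of $A'$ for $[9/10,1]$. On $[0,1]$, the indicator of this interval dominates $10u^2-9u$. Hence $\operatorname{rank}\pi$ is at least the stated number. Moreover $\pi A\pi\ge\frac45\pi$, so that
$$\pi\ge\pi A^2\pi\ge(\pi A\pi)^2\ge\tfrac{16}{25}\pi .$$
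We conclude by Lemma 3.2(ii) with $T=A$.

(ii) Let $t>0$ be a small number, to be chosen, and take $\kappa=\min(10^{-3},\tau t^2)$. Let $\pi'$ be the spectral projection of $A'$ for $[10^{-3},1]$, and put $q'=1_\Omega-\pi'$. Then
$$\operatorname{rank}\pi'\le10^3\operatorname{tr}A,\qquad\|q'Aq'\|\le2\cdot10^{-3}.$$

To treat $\Omega^c$, take a maximal $1$-separated set $\{z_i\}$ for $\rho_N$. Partition $\Omega^c$ into Borel sets $W_i$ contained in the unit balls centred at the $z_i$. Let $\pi''$ be the spectral projection of $A''=\sum_i1_{W_i}A1_{W_i}$ for $[t,1]$. As in Lemma 3.3, its range has a local orthonormal basis, and
$$\operatorname{rank}\pi''\le t^{-2}\|A''\|_{\rm HS}^2\le t^{-2}\|A-A'\|_{\rm HS}^2\le\tau N^n .$$

The projections $q_i=1_{W_i}(1-\pi'')$ satisfy $\|A^{1/2}q_i\|^2\le t$. Together with locality, this gives
$$\|q_iAq_j\|\le\min\big(t,\ C(1+\rho_N(z_i,z_j))^{-2Q-2}\big)\le C\sqrt t\,(1+\rho_N(z_i,z_j))^{-Q-1}.$$
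By Schur's test, $q''=\sum_iq_i$ satisfies $\|q''Aq''\|\le C\sqrt t$. Here $C$ depends neither on $t$ nor on $\Omega$, so we can fix $t$ with $C\sqrt t\le2\cdot10^{-3}$.

Put $\pi=\pi'+\pi''$. Then $1-\pi=q'+q''$ and
$$\|(1-\pi)A\|\le\|A^{1/2}q'\|+\|A^{1/2}q''\|\le2\sqrt{2\cdot10^{-3}}<\tfrac1{10}.$$
Let $T=(1-(1-\pi)A)^{-1}$. By Lemma 3.2(i), $T-1$ is local, and its norm is at most $1/9$. If $Af=f$, then $T^{-1}f=\pi f$. Thus $\ker(1-A)\subset T(\operatorname{Ran}\pi)$, and Lemma 3.2(ii) finishes the proof. ∎

### 3.3. Construction of the polynomial basis

**Proof of Theorem 3.1(i).** Choose $\lambda\in(1,2]$ with $\lambda^4\le1+\varepsilon$, and put $v=(\lambda^n-1)/n!$. Let $0<\tau<(\lambda-1)/3$ be small. In this proof, $C_n$ denotes constants depending only on $n$.

*Step 1: one band of degrees.* Take a smooth nondecreasing function $\theta$ equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[1+\tau,\infty)$. Set
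$$h(t)=\sin\theta(t)\,\cos\theta(t/\lambda).$$
This function is supported in $[1,\lambda(1+\tau)]$ and equals $1$ on $[1+\tau,\lambda]$. Choose smooth functions $\alpha,\beta$ with values in $[0,1]$ as follows. The function $\alpha$ is supported in $(1+\tau,\lambda)$ and equals $1$ on $[1+2\tau,\lambda-\tau]$. The function $\beta$ is supported in $[1-\tau,\lambda+3\tau]$ and equals $1$ on the support of $h$.

Since $D_k\sim k^{n-1}/(n-1)!$, the traces of $\alpha_N$, $\alpha_N^2$ and $\beta_N$ differ from $vN^n$ by at most $C_n\tau N^n$ for large $N$. By Proposition 3.4(i), $\operatorname{Ran}\alpha_N$ contains a local orthonormal system $\mathcal G_N$ with
$$\#\mathcal G_N\ge(v-C_n\tau)N^n.\tag{3.3}$$
The projection $P_N$ onto its span satisfies $h_NP_N=\beta_NP_N=P_N$.

The operator $A=\beta_N-P_N$ is therefore local, with $0\le A\le1$ and $\operatorname{tr}A\le C_n\tau N^n$. It acts as the identity on the range of $h_N-P_N$. By Proposition 3.4(ii), this range lies in the span of a local orthonormal system $(e_i)$ with at most $C_n\tau N^n$ elements. The polynomials $y_i=(h_N-P_N)e_i$ form a local system. They have spectrum in $[N,\lambda^2N)$, and
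$$\sum_i\langle\cdot,y_i\rangle y_i=(h_N-P_N)^2=h_N^2-P_N.\tag{3.4}$$

*Step 2: all the bands.* Let $N_j=\lambda^jN_0$, with $N_0$ large. On $H^2$ we have
$$1=\sum_k\cos^2\theta(k/N_1)\,Z_k+\sum_{j\ge1}h_{N_j}^2.\tag{3.5}$$
For $j\ge1$, assign the level $j$ to the elements of $\mathcal G_{N_j}$ and to the polynomials $y_i$ obtained for $N=N_j$. Assign the level $0$ to the functions $\cos\theta(k/N_1)\,e$, where $e$ runs over the normalized monomials of degree $k\in(N_1,(1+\tau)N_1)$.

Let $(y_a)_{a\in\mathcal I}$ be the family formed by these functions of level $0$ and by all the $y_i$, and let $|a|$ be the level of $y_a$. Its level $j$ has at most $C_n\tau N_j^n$ elements. They have spectrum in $[N_j,N_{j+2})$ and satisfy (3.2) with $N=N_j$; for $j=0$ this only requires enlarging $C$.

The spaces $\mathcal P_{N_1}$ and $\operatorname{Ran}P_{N_j}$, $j\ge1$, have disjoint spectra. Let $\mathcal Y$ be the orthogonal complement of their sum in $H^2$. By (3.4) and (3.5), the operator $\sum_a\langle\cdot,y_a\rangle y_a$ is the projection onto $\mathcal Y$. Hence the Gram matrix
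$$Y_{ba}=\langle y_a,y_b\rangle$$
is an orthogonal projection in $\ell^2(\mathcal I)$. The map $d\mapsto\sum_ad_ay_a$ is unitary from $\operatorname{Ran}Y$ onto $\mathcal Y$ and vanishes on $\ker Y$. The location of the spectra and (3.2) give
$$Y_{ba}=0\ \text{ if }\big||a|-|b|\big|>1,\qquad\sup_a\sum_b|Y_{ba}|\le C.\tag{3.6}$$

*Step 3: the shift.* Give the pair $(a,m)\in\mathcal I\times\{1,2,\dots\}$ the level $|a|+m$. The number of pairs of level $j$ is at most
$$C_n\tau\sum_{0\le i<j}N_i^n\le\frac{C_n\tau}{\lambda^n-1}N_j^n .$$
We fix $\tau$, depending only on $n$ and $\lambda$, so that this is smaller than the bound in (3.3). We then fix $N_0$. The pairs of level $j$ can now be attached to distinct elements $g_{a,m}$ of $\mathcal G_{N_j}$. Replace these elements by
$$p_{a,1}=y_a+g_{a,1}-\sum_bY_{ba}\,g_{b,1},\qquad p_{a,m}=g_{a,m}+\sum_bY_{ba}(g_{b,m-1}-g_{b,m})\quad(m\ge2),$$
and keep the other elements of the $\mathcal G_{N_j}$ unchanged. By Lemma 2.2, the result is an orthonormal basis of $H^2\ominus\mathcal P_{N_1}$.

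Let $\mathcal B_j$ be its level $j$. By (3.6), the elements of $\mathcal B_j$ have spectrum in $[N_{j-2},N_{j+2}]$. Since $Y$ is Hermitian, (3.6) bounds both its row sums and its column sums, so $\mathcal B_j$ inherits (3.2) with $N=N_j$. Consequently
$$\sup_z\int\sum_{p\in\mathcal B_j}|p(z)|\,|p(w)|\,d\sigma(w)\le C.\tag{3.7}$$
The projection onto the span of any subset of $\mathcal B_j$ thus has norm at most $C$ on every $L^p$, $1\le p\le\infty$.

*Step 4: conclusion.* List the normalized monomials of $\mathcal P_{N_1}$ by increasing degree, and then $\mathcal B_1,\mathcal B_2,\dots$. This defines $(p_k)_{k\ge0}$.

Let $T$ be a partial sum operator ending in $\mathcal B_j$, with $j\ge5$. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1/\lambda]$ and to $0$ on $[1,\infty)$. For $f$ in $A(\mathbb B)$ or $H^p$, write $f=f'+f''$ with $f'=\chi_{N_{j-2}}f$. The polynomial $f'$ is orthogonal to $\mathcal B_i$ for $i\ge j$, so $Tf'=f'$. The function $f''$ is orthogonal to $\mathcal P_{N_1}$ and to $\mathcal B_i$ for $i\le j-5$. By (3.7) and (3.1),
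$$\|Tf-f\|=\|Tf''-f''\|\le(5C+1)\|f''\|\longrightarrow0\qquad(j\to\infty).$$
So $(p_k)$ is a Schauder basis of each of these spaces.

Finally, the polynomials of degree less than $N$ form a space of dimension at least $N^n/n!$. This proves the degree bound for the initial monomials. If $p_k\in\mathcal B_j$, all polynomials of degree less than $N_{j-2}$ are spanned by earlier elements. Hence $k\ge N_{j-2}^n/n!$, and
$$\deg p_k\le N_{j+2}=\lambda^4N_{j-2}\le(1+\varepsilon)(n!\,k)^{1/n}.\qquad∎$$

### 3.4. Optimality of the degrees

**Proof of Theorem 3.1(ii).** We use the classical method of averaging projections. Suppose that the upper limit is at most $1$. Let $T$ be the partial sum projection of rank $k$, let $N$ be the largest degree in its range, and let $K_0$ be the basis constant. As $k\to\infty$, the range of $T$ has codimension $o(N^n)$ in $\mathcal P_N$.

Average the conjugates of $T$ over the unitary group. The spaces of homogeneous polynomials are irreducible and pairwise inequivalent, so the average is a multiplier $\sum_q\mu_qZ_q$ of norm at most $K_0$. Here $\mu_q=\operatorname{tr}(Z_qTZ_q)/D_q$, and $\mu_q=0$ for $q>N$.

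Let $\varphi\in C_c^\infty(0,1)$, and put
$$\Phi=\sum_q\frac{\varphi(q/N)}{ND_q}\,Z_q .$$
Regard $D_q$ as a polynomial in $q$. The functions $t\mapsto\varphi(t)N^{n-1}/D_{Nt}$ are bounded in $C^2$ and have a fixed support, so (3.1) gives $\|\Phi\|\le C_\varphi N^{-n}$ on $A(\mathbb B)$. On $\mathcal P_N$, the operator $(1-T)\Phi$ has rank $o(N^n)$ and eigenvalues $O(N^{-n})$. Its trace tends to zero, that is,
$$\frac1N\sum_q\varphi(q/N)(1-\mu_q)\longrightarrow0 .$$
Therefore, for every $\varphi\in C_c^\infty((0,2)\setminus\{1\})$,
$$\frac1N\sum_q\varphi(q/N)\mu_q\longrightarrow\int_0^1\varphi .$$

The left-hand side is the value at $(1,0,\dots,0)$ of the multiplier applied to $N^{-1}\sum_q\varphi(q/N)z_1^q$. By Poisson summation, this polynomial has supremum norm at most $\|\mathcal F\varphi\|_\infty+o(1)$. We obtain
$$\Big|\int_0^1\varphi\Big|\le K_0\|\mathcal F\varphi\|_\infty.\tag{3.8}$$

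Take a smooth odd function $w$ supported in $\{1/2\le|t|\le1\}$, with $\int_0^\infty w=1$, and let $\varphi(t)=\sum_{i=1}^m2^iw(2^i(1-t))$. The left-hand side of (3.8) equals $m$. Since $|\mathcal Fw(\xi)|\le C\min(|\xi|,|\xi|^{-1})$, the right-hand side is bounded independently of $m$. This is a contradiction. ∎

## References

[1] P. Auscher and T. Hytönen, Orthonormal bases of regular wavelets in spaces of homogeneous type, *Appl. Comput. Harmon. Anal.* 34 (2013).

[2] S. Banach, *Théorie des opérations linéaires*, Warsaw, 1932.

[3] S. V. Bochkarev, Existence of a basis in the space of functions analytic in the disk, and some properties of Franklin's system, *Mat. Sb.* 95 (1974).

[4] J. Bourgain, Applications of the spaces of homogeneous polynomials to some problems on the ball algebra, *Proc. Amer. Math. Soc.* 93 (1985).

[5] J. Bourgain, Homogeneous polynomials on the ball and polynomial bases, *Israel J. Math.* 68 (1989).

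[6] L. Boutet de Monvel and J. Sjöstrand, Sur la singularité des noyaux de Bergman et de Szegő, *Astérisque* 34–35 (1976).

[7] P. Calka and Y. Demichel, Fractal random series generated by Poisson-Voronoi tessellations, arXiv:1209.4323.

[8] R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, *Ann. of Math.* 103 (1976).

[9] R. Coifman and G. Weiss, Extensions of Hardy spaces and their use in analysis, *Bull. Amer. Math. Soc.* 83 (1977).

[10] C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, *Invent. Math.* 26 (1974).

[11] M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, *J. Funct. Anal.* 93 (1990).

[12] F. Gonçalves, J. P. Ferreira and M. Radziwiłł, Uniformly bounded orthonormal bases of homogeneous polynomials on the complex sphere, arXiv:2610.14160.

[13] S. Jaffard, Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990).

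[14] S. G. Krantz and S.-Y. Li, On decomposition theorems for Hardy spaces on domains in $\mathbb C^n$ and applications, *J. Fourier Anal. Appl.* 2 (1995).

[15] H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, *Acta Math.* 117 (1967).

[16] R. A. Lorentz and A. A. Sahakian, Orthogonal trigonometric Schauder bases of optimal degree for $C(K)$, *J. Fourier Anal. Appl.* 1 (1994).

[17] W. Lusky, On Banach spaces with bases, *J. Funct. Anal.* 138 (1996).

[18] B. Mityagin and A. Pełczyński, On the nonexistence of linear isomorphisms between Banach spaces of analytic functions of one and several complex variables, *Studia Math.* 56 (1976).

[19] A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I, *Acta Math.* 155 (1985).

[20] A. Pełczyński, *Banach spaces of analytic functions and absolutely summing operators*, CBMS Regional Conference Series 30, 1977.

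[21] A. A. Privalov, Growth of the degrees of polynomial bases and approximation of trigonometric projectors, *Mat. Zametki* 42 (1987).

[22] W. Rudin, *Function theory in the unit ball of $\mathbb C^n$*, Springer, 1980.

[23] E. L. Stout, $H^p$-functions on strictly pseudoconvex domains, *Amer. J. Math.* 98 (1976).

[24] P. Wang, F. Zhang and Z. Zhu, Rudin's problem on uniformly bounded homogeneous orthonormal bases, arXiv:2610.29946.

[25] P. Wojtaszczyk, The Franklin system is an unconditional basis in $H_1$, *Ark. Mat.* 20 (1982).

[26] P. Wojtaszczyk, Hardy spaces on the complex ball are isomorphic to Hardy spaces on the disc, $1\le p<\infty$, *Ann. of Math.* 118 (1983).

[27] P. Wojtaszczyk, *Banach spaces for analysts*, Cambridge University Press, 1991.

[28] P. Wojtaszczyk and K. Woźniakowski, Orthonormal polynomial bases in function spaces, *Israel J. Math.* 75 (1991).

[29] T. Wolniewicz, On isomorphisms between Hardy spaces on complex balls, *Ark. Mat.* 27 (1989).
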